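\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[textwidth=16.5cm,textheight=23cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{te}{Theorem}[section]
\newtheorem{de}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]
\def\<{\langle}
\def\>{\rangle}
\def\ve{\varepsilon}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fa{\mathfrak{a}}
\def\fn{\mathfrak{n}}
\def\IR{\mathbb{R}}
\def\IZ{\mathbb{Z}}
\def\IC{\mathbb{C}}
\def\IP{\mathbb{P}}
\def\Proof{\noindent{\it Proof}: }

\title{\bf On the Archimedean limit of $q$-deformed\\ Whittaker functions of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\renewcommand{\abstractname}{}

\begin{abstract}
\noindent{\bf Abstract}. We prove that for every simple group $G$ the
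$q$-deformed Whittaker function converges, as $q\to1$, to the class one
Whittaker function of the dual split real group. This is an Archimedean
counterpart of the Casselman--Shalika formula. In the simply-laced case it
expresses real Whittaker functions through affine Demazure characters. The
limit also exists along every wall of the dominant chamber, where it is the
solution of the quantum differential equation of $G/P$ attached to the Gamma
class. Finally we obtain the same functions from equivariant volumes of spaces
of rational curves in $G/P$.
\end{abstract}

\section*{Introduction}

In \cite{GLO2} the $q$-deformed $\mathfrak{gl}_{\ell+1}$-Whittaker function was
identified with a Macdonald polynomial at $t=0$ and, by means of \cite{San},
with an affine Demazure character. The same was conjectured there for
simply-laced Lie algebras. This is now known. More generally, for any simple
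Lie algebra $\fg$ the $q$-deformed Whittaker function is, up to an elementary
factor, the graded character $P_\lambda(z;q)$ of a Weyl module over the current
algebra of $\fg$ (see \cite{I}, \cite{FL}, \cite{Ch}, \cite{BF}, \cite{CI},
\cite{LNSSS2}).

At $q=0$ this is an irreducible character of $\fg$, that is, by \cite{Sh},
\cite{CS}, a $p$-adic class one Whittaker function of the dual group. A
principal purpose of the deformation in \cite{GLO1} was to join the $p$-adic
theory to the real one, which should appear at $q=1$. For
$\mathfrak{gl}_{\ell+1}$ this limit was found in \cite{GLO3}, and uniform
estimates were given in \cite{BC}. There the sum over Gelfand--Zetlin patterns
is a Riemann sum for the Givental integral. It was further proposed in
\cite{GLO4} that real Whittaker functions and their parabolic analogs are
equivariant volumes of spaces of holomorphic discs in flag varieties.

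In this paper we compute the limit for every simple group $G$ and every flag
variety $X=G/P$. Let $N=\dim X$, let $\kappa$ be the anticanonical weight, and
let $\lambda$ run over the weights of ample line bundles on $X$. Put
$q=e^{-\ve}$. Our main result (Theorem \ref{main}) is that
$$
\ve^N(q;q)_\infty^N\,P_\lambda(e^{\ve a};q)\longrightarrow\Psi_a(x)
\qquad\mbox{when}\qquad \ve\lambda-\kappa\log(1/\ve)\longrightarrow x,
$$
locally uniformly in the complex parameter $a$. The function $\Psi_a$ is the
solution of the equivariant quantum differential equation of $X$ attached to
the Gamma class (Theorem \ref{gamma}). For the full flag variety it is the real
class one Whittaker function, with its usual Gamma factors (Theorem
\ref{whit}). We know of no earlier proof of this limit for general root
systems.

The proof needs no integral representation. The path formula of \cite{LNSSS2}
writes $P_\lambda$ as a long product of matrices with nonnegative entries, and
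we show that this product approximates parallel transport for the quantum
connection. Positivity forces the limit to be the unique positive flat section.
The normalization is then fixed by the behaviour of Weyl modules of large
highest weight, and this is where the Gamma functions come from.

The idea that the Gamma class is a regularized Euler class on the loop space
goes back to \cite{Gi1}, \cite{Ir}, \cite{GGI}. Perron--Frobenius theory was
applied to the quantum cohomology of $G/P$ in \cite{CL}. One consequence of our
results, Gamma conjecture I for $G/P$, is a theorem of Chow \cite{Cho}, who used
the Rietsch mirror; only the proof given here is new. The volume formula of
Theorem \ref{vol} could presumably also be extracted from that work. We prove
nothing about Macdonald polynomials with $t\neq0$ or about Demazure modules of
higher level.

The plan is the following. Section 1 collects the facts about $q$-deformed
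Whittaker functions that we use. In Section 2 we construct the positive flat
section of the quantum connection. The limit theorem is proved in Section 3,
and the limit is identified in Section 4. Section 5 treats equivariant volumes.

\section{$q$-deformed Whittaker functions}

Let $G$ be a simply connected simple complex group, with Lie algebra
$\fg=\fn_-\oplus\fh\oplus\fn_+$, root system $R\supset R_+$, simple roots
$\alpha_i$ and fundamental weights $\omega_i$, $i=1,\ldots,r$. Let $W$ be the
Weyl group, $e$ its unit and $\ell$ its length function. We write
$\lambda_i=\<\lambda,\alpha_i^\vee\>$ and
$(y;q)_n=\prod_{k=0}^{n-1}(1-yq^k)$, and we assume $0<q<1$.

\subsection{Weyl modules}

\begin{de}
For a dominant weight $\lambda$ let $P_\lambda(z;q)$ be the $W$-invariant
Macdonald polynomial with leading term $z^\lambda$ for the weight function
$\prod_{\alpha\in R}(z^\alpha;q)_\infty$. The $q$-deformed Whittaker function is
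$P_\lambda(z;q)/\prod_i(q;q)_{\lambda_i}$.
\end{de}

The local Weyl module $\mathcal W(\lambda)$ is the graded $\fg[t]$-module
generated by a vector $v_\lambda$ of degree zero with relations
$$
\fn_+[t]\,v_\lambda=0,\qquad (h\otimes t^k)v_\lambda=\delta_{k,0}\<\lambda,h\>v_\lambda,
\qquad f_i^{\lambda_i+1}v_\lambda=0 ,
$$
where $h\in\fh$ and $f_i$ are the Chevalley generators of $\fn_-$.

\begin{te}[\cite{FL}, \cite{Na}, \cite{LNSSS2}, \cite{CI}]\label{weyl}
The graded character of $\mathcal W(\lambda)$ is $P_\lambda(z;q)$. For
simply-laced $\fg$ the module $\mathcal W(\lambda)$ is a level one Demazure
module of $\widehat\fg$.
\end{te}

From now on we fix a proper subset $J\subset\{1,\ldots,r\}$. Let $X=G/P_J$ be the
corresponding flag variety, so that $J=\emptyset$ gives the full flag variety.
Let $R^J$ be the set of positive roots outside the span of the $\alpha_j$,
$j\in J$, and put
$$
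N=|R^J|=\dim X,\qquad \kappa=\sum_{\alpha\in R^J}\alpha,\qquad
\fa=\bigoplus_{i\notin J}\IR\,\omega_i,\qquad
\Lambda=\bigoplus_{i\notin J}\IZ_{>0}\,\omega_i .
$$
Then $\kappa\in\Lambda$, and $\kappa_i\geq2$ for $i\notin J$.

\begin{prop}\label{stable}
Let $\lambda\in\Lambda$, and let $z$ be a positive real point of the torus with
$z^{-\alpha}<1$ for all $\alpha\in R_+$. Then
$$
z^{-\lambda}P_\lambda(z;q)\ \leq\ \prod_{\alpha\in R^J}\frac1{(z^{-\alpha};q)_\infty}
\ =\ \lim_{m\to\infty}z^{-m\lambda}P_{m\lambda}(z;q).
$$
\end{prop}

\Proof Let $\mathfrak p$ be the Lie algebra of $P_J$. Let $\mathcal M(\lambda)$
be induced from the character of $\mathfrak p[t]$ given by evaluation at $t=0$
followed by $\lambda$. Its graded character is $z^\lambda$ times the product
above. The module $\mathcal W(\lambda)$ is its quotient by the submodule
generated by the vectors $u_i=f_i^{\lambda_i+1}v_\lambda$, $i\notin J$. This
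gives the inequality coefficient by coefficient.

Since $\fn_+u_i=0$, the submodule generated by $u_i$ is
$U(t\fg[t])U(\fn_-)u_i$. The coefficient of $\alpha_i$ in a root is at most $6$.
So if $\lambda-\gamma$ is a weight of this submodule in degree $k$, the
coefficient of $\alpha_i$ in $\gamma$ is at least $\lambda_i+1-6k$. Hence each
coefficient of $z^{-m\lambda}P_{m\lambda}$ equals that of the product for large
$m$, and dominated convergence applies $\Box$

\subsection{Path formula}

Let $W^J$ be the set of shortest representatives of $W/W_J$, let
$\lfloor w\rfloor\in W^J$ represent $wW_J$, and let $w_\circ\in W^J$ be the
element of length $N$. The parabolic quantum Bruhat graph has vertex set $W^J$.
For $\alpha\in R^J$ and $w=\lfloor us_\alpha\rfloor$ it has an edge
$u\stackrel{\alpha}{\to}w$ in the following two cases:
$$
\ell(w)=\ell(u)+1\quad(\mbox{degree }0),\qquad\quad
\ell(w)=\ell(u)+1-\<\kappa,\alpha^\vee\>\quad(\mbox{degree }\alpha^\vee).
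$$
The label of an edge is determined by its ends, since
$u\kappa-w\kappa=\<\kappa,\alpha^\vee\>u\alpha$. We regard degrees as linear
functions on $\fa$ and add them along paths. The graph is strongly connected,
and all shortest paths from $u$ to $w$ have the same degree \cite{LNSSS1}.
Denote their length by $n(u,w)$ and their degree by $d(u,w)$. Summing over the
edges of such a path we get
\begin{equation}\label{length}
\ell(w)-\ell(u)+\<\kappa,d(u,w)\>=n(u,w).
\end{equation}

\begin{de}
Let $\lambda\in\Lambda$. A jump from $u$ to $w\neq u$ is allowed at time $s$ if
some shortest path from $u$ to $w$ satisfies
$s\<\lambda,\alpha^\vee\>\in\IZ$ for all its labels $\alpha$. A $\lambda$-path of
duration $S$ ending at $w_k$ consists of $w_0,\ldots,w_k\in W^J$ and
$0=s_0<s_1<\ldots<s_{k+1}=S$ such that the jump from $w_{j-1}$ to $w_j$ is
allowed at time $s_j$ for $1\leq j\leq k$. Its weight is
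$$
\prod_{j=0}^kz^{(s_{j+1}-s_j)w_j\lambda}\ \prod_{j=1}^kq^{s_j\<\lambda,\,d(w_{j-1},w_j)\>}.
$$
\end{de}

The paths of duration $1$ are the quantum Lakshmibai--Seshadri paths of
\cite{LNSSS2}, read in reverse time. By \cite{LNSSS3}, omitting the word
``shortest'' defines the same set of paths. Let $P_{\lambda,w}(z;q)$ be the total
weight of the $\lambda$-paths of duration $1$ ending at $w$.

\begin{te}[\cite{LNSSS2}]\label{paths}
One has $P_\lambda(z;q)=\sum_{w\in W^J}P_{\lambda,w}(z;q)$.
\end{te}

Rescaling the time shows that for a positive integer $m$ the total weight of
the $\lambda$-paths of duration $m$ ending at $w$ is $P_{m\lambda,w}$.

\begin{ex}
Let $\fg=\mathfrak{sl}_2$ and $\lambda=2\omega_1$. There are two constant paths
and two paths with a jump at time $1/2$. They give
$P_\lambda=z^{\alpha_1}+z^{-\alpha_1}+1+q$.
\end{ex}

\section{Quantum connection and its positive flat section}

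Fix $a\in\fh$. We call $a$ real if all $\<\alpha_i,a\>$ are real, and strictly
dominant if they are positive. Let $\mathcal H$ be the torus-equivariant
cohomology of $X$ specialized at $a$. We choose signs so that
$c_1(\mathcal O(\xi))$, $\xi\in\fa$, restricts to $\<w\xi,a\>$ at the fixed point
$w$. The tangent weights at $w$ are then $\<w\alpha,a\>$, $\alpha\in R^J$.

The Schubert classes $\sigma_w$, $w\in W^J$, of codimension $\ell(w)$ form a
basis of $\mathcal H$ with $\sigma_e=1$. For $f=\sum f_w\sigma_w$ we have
$\int_Xf=f_{w_\circ}$, and we put $|f|=\sum|f_w|$. Positivity of vectors and
matrices always refers to this basis, and $\mathcal H_+$ is the cone of
nonnegative vectors.

For $x,\xi\in\fa$ define
\begin{equation}\label{chev}
A_\xi(x)\,\sigma_u=\<u\xi,a\>\,\sigma_u+
\sum_{u\stackrel{\alpha}{\to}w}\<\xi,\alpha^\vee\>\,e^{-\<x,d(u,w)\>}\,\sigma_w .
\end{equation}
Let $A^0_\xi$ be the same operator with only the edges of degree $0$ retained.
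By the quantum Chevalley formula \cite{FW}, \cite{Mi}, $A_\xi(x)$ is the
equivariant quantum multiplication by $c_1(\mathcal O(\xi))$, with curves of
degree $d$ weighted by $e^{-\<x,d\>}$. In particular these operators commute.
Also $\partial_\xi A_\eta=\partial_\eta A_\xi$ by (\ref{chev}). So the system
\begin{equation}\label{conn}
\partial_\xi\Phi(x)=A_\xi(x)\,\Phi(x),\qquad\xi\in\fa,
\end{equation}
is compatible. We call its solutions flat sections, and write $U_a(x,y)$ for the
parallel transport from $y$ to $x$. If $a$ is real and $x-y$ is dominant, then
$A_{x-y}$ has nonnegative off-diagonal entries. In that case $U_a(x,y)$ is a
nonnegative matrix with positive diagonal.

\begin{prop}\label{pos}
Let $a$ be real. There is a flat section $\Phi$, unique up to a positive factor,
whose components are everywhere positive. For every $x\in\fa$,
\begin{equation}\label{ray}
\bigcap_{T>0}U_a(x,x-T\kappa)\,\mathcal H_+=\IR_{\geq0}\,\Phi(x).
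\end{equation}
\end{prop}

\Proof Fix $x$. Write $A_\kappa(x)=H+B$, where $H$ is the diagonal part, and put
$D\sigma_w=\ell(w)\sigma_w$. For a flat section $\Phi$ consider
$g=e^{-\tau D}\Phi(x+\tau\kappa)$ as a function of $p=e^{-\tau}$. By
(\ref{length}),
\begin{equation}\label{gauge}
\frac{dg}{dp}=-\Big(B+\frac{H-D}{p}\Big)g .
\end{equation}
Let $E(p)$ be the operator taking $g(p+1)$ to $g(p)$. Then $E(p)\to e^B$ as
$p\to\infty$. All entries of $e^B$ are positive because the graph is strongly
connected. So for $p\geq p_0$ the entries of $E(p)$ lie between two positive
constants.

By Birkhoff's theorem \cite{Bi} such matrices map $\mathcal H_+$ to sets of
bounded diameter in the Hilbert projective metric, and they contract this metric
by a uniform factor less than $1$. Hence the nested closed cones
$E(p_0)E(p_0+1)\cdots E(p_0+k)\mathcal H_+$ intersect in a single ray. Thus the
left side of (\ref{ray}) is a ray, and the flat section $\Phi$ through a nonzero
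point of this ray is strictly positive on the line $x+\IR\kappa$.

Given $y\in\fa$, choose $T$ with $y-x+T\kappa$ dominant. Then
$\Phi(y)=U_a(y,x-T\kappa)\Phi(x-T\kappa)$ is strictly positive. Finally, the
value at $x$ of any positive flat section lies in the left side of (\ref{ray}),
which proves uniqueness $\Box$

\section{The limit $q\to1$}

In this section $\ve\to0^+$ and
\begin{equation}\label{scaling}
q=e^{-\ve},\qquad z^\mu=e^{\ve\<\mu,a\>},\qquad L=\log(1/\ve).
\end{equation}
The weight $\lambda=\lambda(\ve)\in\Lambda$ varies so that
\begin{equation}\label{lam}
x_\ve:=\ve\lambda-L\kappa\longrightarrow x\in\fa .
\end{equation}
Every $x\in\fa$ arises in this way. Put
$$
\Gamma_X(a)=\prod_{\alpha\in R^J}\Gamma(\<\alpha,a\>).
$$

\begin{te}\label{main}
1. For every $w\in W^J$ the limit
$$
\Phi_a(x)_w=\lim_{\ve\to0}\ \ve^{\ell(w)}(q;q)_\infty^N\,P_{\lambda,w}(z;q)
$$
exists locally uniformly in $a\in\fh$ and depends only on $a$ and $x$. The vector
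$\Phi_a$ is a flat section. It is entire in $a$ and positive for real $a$.

2. The function $\Psi_a(x)=\int_X\Phi_a(x)$ is $W$-invariant in $a$, and
\begin{equation}\label{limit}
\Psi_a(x)=\lim_{\ve\to0}\ \ve^N(q;q)_\infty^N\,P_\lambda(z;q)
\end{equation}
locally uniformly in $a\in\fh$.

3. For strictly dominant $a$,
\begin{equation}\label{asym}
e^{-\<x,a\>}\Psi_a(x)\ \leq\ \Gamma_X(a)\ =\
\lim_{\tau\to\infty}e^{-\<x+\tau\kappa,a\>}\Psi_a(x+\tau\kappa).
\end{equation}
\end{te}

We begin with two lemmas, in which $a$ is real.

\subsection{Transfer matrices}

Put $\nu=\ve\lambda/L$, so that $\nu\to\kappa$, and change the time by
$s=1+\tau/L$. For $\tau>-L$ define $f^\ve(\tau)\in\mathcal H_+$ as follows: its
$w$-component is $\ve^{\ell(w)}$ times the total weight of the $\lambda$-paths of
duration $1+\tau/L$ ending at $w$. This vector is nonzero, and
\begin{equation}\label{fm}
f^\ve\big((m-1)L\big)_w=\ve^{\ell(w)}P_{m\lambda,w},\qquad m=1,2,\ldots
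\end{equation}
Cutting paths at time $\tau$ gives $f^\ve(\tau')=U^\ve(\tau',\tau)f^\ve(\tau)$,
where the nonnegative matrix $U^\ve(\tau',\tau)$ accounts for the time interval
$[\tau,\tau')$. It is the time-ordered product of the following factors.

Between jumps the $w$-component grows exponentially at the rate $\<w\nu,a\>$.
Jumps occur only at the points of the arithmetic progressions
$$
S_\alpha=\{\theta:\ (L+\theta)\<\nu,\alpha^\vee\>\in\ve\IZ\},\qquad\alpha\in R^J.
$$
For $s=1+\theta/L$ we have
$q^{s\<\lambda,d\>}=\ve^{\<\kappa,d\>}e^{-\<x_\ve+\theta\nu,d\>}$. So by
(\ref{length}) the factor at such a point $\theta$ is the identity matrix plus
the entry
\begin{equation}\label{jump}
\ve^{\,n(u,w)}\,e^{-\<x_\ve+\theta\nu,\,d(u,w)\>}
\end{equation}
in position $(w,u)$ for each allowed jump from $u$ to $w$. A jump along a single
edge with label $\alpha$ is allowed exactly when $\theta\in S_\alpha$.

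\begin{lem}\label{hom}
For each $T>0$ the difference
$U^\ve(\tau',\tau)-U_a(x+\tau'\kappa,x+\tau\kappa)$ tends to $0$ uniformly in the
region $-T\leq\tau\leq\tau'\leq\tau+T$.
\end{lem}

\Proof On the half-line $\theta\geq-T$ the finitely many functions
$e^{-\<x_\ve+\theta\nu,d(u,w)\>}$ are uniformly bounded and uniformly Lipschitz.
They converge there uniformly to $e^{-\<x+\theta\kappa,d(u,w)\>}$.

Let $\delta=\sqrt\ve$. An interval of length $\delta$ contains
$\delta\<\nu,\alpha^\vee\>/\ve+O(1)$ points of $S_\alpha$. On such an interval the
jumps with $n(u,w)\geq2$ contribute $O(\delta\ve)$, and the terms of second and
higher order in the ordered product contribute $O(\delta^2)$. Comparing
(\ref{jump}) with (\ref{chev}) we obtain
$$
U^\ve(\theta+\delta,\theta)=1+\delta A_\kappa(x+\theta\kappa)+o(\delta)
$$
uniformly in $\theta\geq-T$. Parallel transport over the same interval has the
same expansion. Both matrices in the lemma are products of at most $T/\delta$
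such factors and one factor $1+O(\delta)$. The lemma follows by telescoping
$\Box$

\subsection{Large times}

Let $a$ be strictly dominant and put $\bar A=A^0_\kappa-\<\kappa,a\>$. This
matrix is triangular with respect to length. Its row $e$ vanishes, and its other
diagonal entries $\<w\kappa-\kappa,a\>$ are negative. Therefore
\begin{equation}\label{proj}
\lim_{T\to\infty}e^{T\bar A}f=f_e\,v,
\end{equation}
where $\bar Av=0$ and $v_e=1$. Every $w\neq e$ is the end of an edge of degree
$0$, so induction on length shows that all $v_w$ are positive. Put
$\bar U^\ve(\tau',\tau)=e^{-(\tau'-\tau)\<\nu,a\>}U^\ve(\tau',\tau)$. The next
lemma lets us interchange the limits $\ve\to0$ and $\tau\to\infty$.

\begin{lem}\label{large}
Let $\Phi$ be a positive flat section. There is $c>0$ with the following
properties.

1. For every $y\in\fa$, $\ e^{-\<y+\tau\kappa,a\>}\Phi(y+\tau\kappa)\to cv$ as
$\tau\to\infty$.

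2. If $\phi^\ve\in\mathcal H_+$ tends to $e^{-\<x,a\>}\Phi(x)$ and
$\tau_\ve\to\infty$, then $\bar U^\ve(\tau_\ve,0)\phi^\ve\to cv$.
\end{lem}

\Proof Put $\phi^\ve(\tau)=\bar U^\ve(\tau,0)\phi^\ve$ and
$\phi(\tau)=e^{-\<x+\tau\kappa,a\>}\Phi(x+\tau\kappa)$. By Lemma \ref{hom},
$\phi^\ve(\tau)\to\phi(\tau)$ for each $\tau\geq0$. The same lemma shows that for
fixed $T$
\begin{equation}\label{far}
\bar U^\ve(\tau+T,\tau)\longrightarrow e^{T\bar A}\qquad
\mbox{as }\ve\to0\mbox{ and }\tau\to\infty\mbox{ jointly}.
\end{equation}
All constants below are independent of small $\ve$.

The $e$-component of $\phi^\ve(\tau)$ changes only through jumps into $e$. By
(\ref{length}) such a jump has $\<\kappa,d\>\geq2$, hence $\<\nu,d\>\geq1$, and
its entry (\ref{jump}) is $O(\ve e^{-\theta})$. A unit interval contains
$O(1/\ve)$ jump times. So for $0\leq\tau\leq\tau'$
\begin{equation}\label{tail}
0\leq\phi^\ve(\tau')_e-\phi^\ve(\tau)_e\leq
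Ce^{-\tau}\sup_{\tau\leq\theta\leq\tau'}|\phi^\ve(\theta)| .
\end{equation}

We claim that $\phi^\ve(\tau)$ is bounded uniformly in $\ve$ and $\tau\geq0$. Let
$\mathcal H'$ be the span of the $\sigma_w$ with $w\neq e$. By (\ref{proj}) and
(\ref{far}) there are $T_0,\tau_0>0$ such that $\bar U^\ve(\tau+T_0,\tau)$ has
norm at most $1/2$ on $\mathcal H'$ for $\tau\geq\tau_0$. By Lemma \ref{hom} the
norm of $\bar U^\ve(\tau',\tau)$ is at most some $C_1$ for
$0\leq\tau\leq\tau'\leq\tau+T_0$. Let $b_k$ be the $e$-component of
$\phi^\ve(\tau_0+kT_0)$, and let $b'_k$ be the sum of its other components. Then
$$
b_{k+1}\leq b_k+C_2e^{-kT_0}(b_k+b_k'),\qquad b'_{k+1}\leq C_1b_k+\tfrac12b'_k .
$$
Thus $M_k=\max\big(b_k,b_k'/(2C_1)\big)$ satisfies
$M_{k+1}\leq(1+C_3e^{-kT_0})M_k$. This proves the claim.

The right side of (\ref{tail}) is therefore $O(e^{-\tau})$. Letting $\ve\to0$ we
see that $\phi$ is bounded and that $\phi(\tau)_e$ increases to a limit
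$c\geq\phi(0)_e>0$. It also follows from (\ref{tail}) that
$\phi^\ve(\tau_\ve-T)_e\to c$ for each fixed $T$. By (\ref{far}), every limit
point of $\phi^\ve(\tau_\ve)$ then has the form $e^{T\bar A}f$, where $f_e=c$ and
$|f|$ is bounded independently of $T$. Letting $T\to\infty$ in (\ref{proj})
proves part 2. The same argument applied to $\phi$ proves part 1 for $y=x$.

For general $y$, the matrix $U_a(y+\tau\kappa,x+\tau\kappa)$ tends to
$\exp A^0_{y-x}$. The operator $A^0_{y-x}$ commutes with $\bar A$, so it
preserves the kernel $\IC v$. Its row $e$ shows that the eigenvalue on $v$ is
$\<y-x,a\>$. This gives part 1 with the same $c$ $\Box$

\subsection{Proof of Theorem \ref{main}}

{\it Step 1: the direction.} Let $a$ be real and let $\Phi$ be a positive flat
section. For $L>T$ we have $f^\ve(0)=U^\ve(0,-T)f^\ve(-T)$ with
$f^\ve(-T)\in\mathcal H_+$. By Lemma \ref{hom}, $U^\ve(0,-T)$ tends to the
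invertible matrix $U_a(x,x-T\kappa)$. Hence every limit point of
$f^\ve(0)/|f^\ve(0)|$ lies in $U_a(x,x-T\kappa)\mathcal H_+$ for all $T$. By
(\ref{ray}),
\begin{equation}\label{dir}
f^\ve(0)/|f^\ve(0)|\longrightarrow\Phi(x)/|\Phi(x)| .
\end{equation}

{\it Step 2: the normalization.} Let $a$ be strictly dominant. Let $\Phi_a$ be
the positive flat section whose constant in Lemma \ref{large} satisfies
$c\,v_{w_\circ}=\Gamma_X(a)$. This choice does not depend on $x$. By (\ref{dir})
we can write $f^\ve(0)=k_\ve\phi^\ve$ with $k_\ve>0$ and
$\phi^\ve\to e^{-\<x,a\>}\Phi_a(x)$.

By Proposition \ref{stable} we can choose integers $m=m(\ve)\geq2$ so large that
$$
z^{-m\lambda}P_{m\lambda}\prod_{\alpha\in R^J}(z^{-\alpha};q)_\infty\longrightarrow1 .
$$
We compute $Y_\ve=\ve^Nz^{-(m-1)\lambda}P_{m\lambda}$ in two ways. First put
$\tau_\ve=(m-1)L$, so that $z^{-(m-1)\lambda}=e^{-\tau_\ve\<\nu,a\>}$. Theorem
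\ref{paths}, formula (\ref{fm}) and Lemma \ref{large} give
$$
Y_\ve=k_\ve\sum_w\ve^{N-\ell(w)}\big(\bar U^\ve(\tau_\ve,0)\phi^\ve\big)_w
=k_\ve\big(\Gamma_X(a)+o(1)\big).
$$
Second, recall that $(1-q)^{1-y}(q;q)_\infty/(q^y;q)_\infty\to\Gamma(y)$ for
$y>0$. Since $z^{-\alpha}=q^{\<\alpha,a\>}$ and
$z^\lambda=e^{\<x_\ve,a\>}\prod_{\alpha\in R^J}\ve^{-\<\alpha,a\>}$, we get
\begin{equation}\label{qgamma}
\ve^N(q;q)_\infty^N\,z^\lambda\prod_{\alpha\in R^J}\frac1{(z^{-\alpha};q)_\infty}
\longrightarrow e^{\<x,a\>}\,\Gamma_X(a).
\end{equation}
Thus $(q;q)_\infty^NY_\ve\to e^{\<x,a\>}\Gamma_X(a)$. Comparing the two
computations gives $(q;q)^N_\infty k_\ve\to e^{\<x,a\>}$, that is,
$(q;q)^N_\infty f^\ve(0)\to\Phi_a(x)$. This proves both limit formulas for
strictly dominant $a$. The equality in (\ref{asym}) holds by the choice of
$\Phi_a$. The inequality follows from Proposition \ref{stable} and
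(\ref{qgamma}).

{\it Step 3: arbitrary $a$.} The function
$\Psi^\ve(a)=\ve^N(q;q)^N_\infty P_\lambda$ is a positive linear combination of
exponentials $e^{\<y,a\>}$ with real $y$. So it is convex on real $a$, and
$|\Psi^\ve(a)|\leq\Psi^\ve({\rm Re}\,a)$. By $W$-invariance and Step 2 it
converges at every regular real point. Hence the family $\Psi^\ve$ is locally
bounded on $\fh$. By Vitali's theorem it converges locally uniformly to an entire
$W$-invariant function $\Psi_a(x)$. If this function vanished at a real point
$a_0$, it would vanish whenever ${\rm Re}\,a=a_0$, and hence identically. So it
is positive at all real points.

For real $a$ we have $\ve^NP_\lambda=f^\ve(0)_{w_\circ}+O(\ve)|f^\ve(0)|$.
Together with (\ref{dir}) this shows that $(q;q)_\infty^Nf^\ve(0)$ converges to a
strictly positive vector $\Phi_a(x)$. Each component of $f^\ve(0)$ is again a
positive combination of exponentials, so the convergence extends locally
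uniformly to $\fh$. Finally, both sides of $\Phi_a(x)=U_a(x,y)\Phi_a(y)$ are
entire in $a$, and they agree for strictly dominant $a$. So $\Phi_a$ is flat for
all $a$ $\Box$

\section{Identification of the limit}

\subsection{The Gamma class}

Let $\fh^\circ$ be the set of $a$ such that $\<u\kappa-w\kappa,a\>\notin\IZ$ for
all $u\neq w$ in $W^J$. It is connected and $W$-stable. The class $[w]$ of the
fixed point $w$ satisfies $A^0_\xi[w]=\<w\xi,a\>[w]$ and $\int_X[w]=1$. For
$a\in\fh^\circ$ the Frobenius method gives a basis of flat sections
$$
F_w(a,x)=e^{\<wx,a\>}\Big([w]+\sum_{d\neq0}F_{w,d}(a)\,e^{-\<x,d\>}\Big),
\qquad d\in\bigoplus_{i\notin J}\IZ_{\geq0}\,\alpha_i^\vee .
$$
Indeed, equation (\ref{conn}) for $\xi=\kappa$ determines $F_{w,d}$ recursively
by inverting $\<w\kappa,a\>-\<\kappa,d\>-A^0_\kappa$. The inverse is
$O(1/\<\kappa,d\>)$, so the series converges for all $x$ and is holomorphic in
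$a\in\fh^\circ$. For any $\xi$ the series $(\partial_\xi-A_\xi)F_w$ solves the
same recursion with zero leading term, and so vanishes.

Write $\int_XF_e(a,x)=e^{\<x,a\>}\mathcal J(a,x)$. The series
$\mathcal J=1+\ldots$ is Givental's equivariant $J$-function \cite{Gi2}
restricted to the base point of $X$.

\begin{te}\label{gamma}
For $a\in\fh^\circ$ one has $\Phi_a=\sum_{w\in W^J}\Gamma_X(w^{-1}a)F_w(a,\cdot)$,
and
\begin{equation}\label{series}
\Psi_a(x)=\sum_{w\in W^J}e^{\<wx,a\>}\,\mathcal J(w^{-1}a,x)
\prod_{\alpha\in R^J}\Gamma(\<w\alpha,a\>).
\end{equation}
\end{te}

\Proof Write $\Phi_a=\sum_wc_w(a)F_w$ with $c_w$ holomorphic on $\fh^\circ$. For
strictly dominant $a$ the term $w=e$ dominates along $x+\tau\kappa$ as
$\tau\to\infty$. So $c_e(a)=\Gamma_X(a)$ by (\ref{asym}), and this extends to
$\fh^\circ$ by analytic continuation.

Now restrict the identity $\Psi_a=\Psi_{w^{-1}a}$ to a line $x+\tau\kappa$. Both
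sides are series in exponentials of $\tau$, and the exponents belonging to
different fixed points are distinct modulo $\IZ$. The terms with exponents in
$\<w\kappa,a\>+\IZ$ give
$$
c_w(a)\int_XF_w(a,x)=\Gamma_X(w^{-1}a)\int_XF_e(w^{-1}a,x).
$$
This proves (\ref{series}). The leading terms give $c_w(a)=\Gamma_X(w^{-1}a)$
$\Box$

The Gamma class $\widehat\Gamma_X$ restricts to
$\prod_{\alpha\in R^J}\Gamma(1+\<w\alpha,a\>)$ at $w$. By localization it equals
$\sum_w\Gamma_X(w^{-1}a)[w]$. Thus $\Phi_a$ is the flat section with initial
class $\widehat\Gamma_X$.

\begin{rem}
At $a=0$ the matrix $B$ in (\ref{gauge}) is the quantum multiplication by
$c_1(X)$. Let $\beta$ be its spectral radius and $l$ its positive left
eigenvector. For the positive solution $g$ we get
$\frac{d}{dp}\log l(g)=-\beta+O(1/p)$. So the flat section attached to the Gamma
class decays like $e^{-\beta p}$ up to powers of $p$. This recovers Gamma
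conjecture I of \cite{GGI} for $G/P$, proved in \cite{Cho}.
\end{rem}

\subsection{Archimedean Casselman--Shalika formula}

In this subsection $J=\emptyset$. Fix a $W$-invariant scalar product and consider
the quantum Toda equation
\begin{equation}\label{toda}
\Big(\Delta_x-\sum_{i=1}^r(\alpha_i^\vee,\alpha_i^\vee)\,e^{-\<x,\alpha_i^\vee\>}\Big)\psi
=(a,a)\,\psi .
\end{equation}
Let $G^\vee(\IR)$ be the split real group dual to $G$. We use the following facts
about its class one Whittaker function, defined by the Jacquet integral
(\cite{Ja}, \cite{Ha}, \cite{BO}). Restrict it to the split torus and divide by
the square root of the modular character. In suitable affine coordinates the
result is a solution of (\ref{toda}). For strictly dominant $a$ it is, up to a
factor, the only solution $\psi$ such that $e^{-\<x,a\>}\psi(x)$ is bounded and
has a nonzero limit as all $\<x,\alpha_i^\vee\>\to+\infty$. We denote by
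${\rm Wh}_a(x)$ the solution for which this limit is
$\prod_{\alpha\in R_+}\Gamma(\<\alpha,a\>)$. It continues analytically in $a$.

\begin{te}\label{whit}
Under the scaling (\ref{scaling}), (\ref{lam}),
$$
{\rm Wh}_a(x)=\lim_{\ve\to0}\ \big(\ve\,(q;q)_\infty\big)^{|R_+|}\
{\rm ch}\,\mathcal W(\lambda)(z;q)
$$
locally uniformly in $a\in\fh$.
\end{te}

\Proof By Theorems \ref{weyl} and \ref{main} we must show that
$\Psi_a={\rm Wh}_a$. Write $\xi$ for $c_1(\mathcal O(\xi))$ and $\star$ for the
quantum product. The Frobenius property and (\ref{conn}) give
$\partial_\xi\Psi_a=\int_X\xi\,\Phi_a$ and
$\partial_\xi^2\Psi_a=\int_X(\xi\star\xi)\,\Phi_a$. By (\ref{chev}),
$$
\xi\star\xi=\xi^2+\sum_i\<\xi,\alpha_i^\vee\>^2e^{-\<x,\alpha_i^\vee\>}.
$$
The sum of $\xi^2$ over an orthonormal basis is the constant $(a,a)$. Hence
$\Psi_a$ solves (\ref{toda}); this is the quadratic case of the theorem of
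\cite{Ki}.

Let $a\in\fh^\circ$ be strictly dominant. Then $e^{-\<x,a\>}\Psi_a(x)$ is bounded
by (\ref{asym}). By (\ref{series}) it tends to $\Gamma_X(a)$ as all
$\<x,\alpha_i^\vee\>\to+\infty$. So $\Psi_a={\rm Wh}_a$ for these $a$, and then
for all $a$ by analyticity $\Box$

\subsection{Weight multiplicities}

Let $J$ be arbitrary again, and write $P_\lambda=\sum_\mu K_{\lambda\mu}(q)z^\mu$.
Normalize the Lebesgue measure on the real span of the roots so that the root
lattice has covolume $1$.

\begin{cor}
The measures $\ve^N(q;q)_\infty^N\sum_\mu K_{\lambda\mu}(q)\,\delta_{\ve\mu}$
converge weakly to a finite measure $m_x$ with Laplace transform $\Psi_a(x)$. In
the open dominant chamber $m_x$ has a density $\rho_x$ which is continuous almost
everywhere. If $\lambda-\mu$ is in the root lattice and $\ve\mu$ tends to a
continuity point $y$ in this chamber, then
$$
\ve^{N-r}(q;q)_\infty^N\,K_{\lambda\mu}(q)\longrightarrow\rho_x(y).
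$$
\end{cor}

\Proof The first statement follows from (\ref{limit}) and the continuity theorem
for Laplace transforms. Spread the mass at $\ve\mu$ uniformly over
$\ve\mu+\sum_i[0,\ve)\alpha_i$. This does not change the weak limit. By Theorem
\ref{weyl}, $P_\lambda$ is a nonnegative combination of irreducible characters.
So, locally in the open chamber and for small $\ve$, the resulting densities do
not increase in the directions $\alpha_i$. The value of such a function at a
point lies between its averages over two adjacent small boxes, one on each side
of the point. Hence the densities are locally bounded, the limit has a monotone
density, and they converge at its continuity points $\Box$

For $J=\emptyset$ the Whittaker function is also the Laplace transform of the
weight measure of a geometric crystal (\cite{Ri}, \cite{La}, \cite{Chh}). That
measure is therefore the limit of the weight distributions of Weyl modules.

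\begin{ex}
Let $X=\IP^{n-1}$ and $\lambda=k\omega_1$, so that $\kappa=n\omega_1$. Then
$$
P_\lambda=(q;q)_k\sum_{k_1+\ldots+k_n=k}\ \prod_{i=1}^n\frac{z_i^{k_i}}{(q;q)_{k_i}},
\qquad
\Psi_a(x)=\int_{y_1+\ldots+y_n=x}\ \prod_{i=1}^ne^{a_iy_i-e^{-y_i}}\,dy_1\cdots dy_{n-1},
$$
where $\sum a_i=0$ and $\ve k_i=L+y_i$. The Mellin transform
$\int e^{-sx}\Psi_a(x)\,dx=\prod_i\Gamma(s-a_i)$ is an Archimedean $L$-factor up
to normalization, in agreement with \cite{GLO4}.
\end{ex}

\section{Whittaker functions as equivariant volumes}

The $q$-deformed Whittaker function is the character of the dual of the space of
sections of $\mathcal O(\lambda)$ on the space of formal quasi-maps from a disc
to $X$ (\cite{BF}, \cite{Ka}). For $i\notin J$ we have
$q^{\lambda_i}=O(\ve^2)$, and hence $(q;q)_{\lambda_i}/(q;q)_\infty\to1$. So
Theorem \ref{main} computes the volume of this space in the sense of asymptotics
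of sections. We now show that finite-dimensional equivariant volumes lead to the
same function.

For $d=\sum_{i\notin J}d_i\alpha_i^\vee$ with $d_i\in\IZ_{\geq0}$ let
$$
\mathcal{QM}_d\subset\prod_{i\notin J}\IP\big(V_{\omega_i}\otimes\IC[t]_{\leq d_i}\big)
$$
be the closure of the space of maps $\IP^1\to X$ of degree $d$. Here
$V_{\omega_i}$ are the fundamental representations. The group $G\times\IC^*$ acts
on $\mathcal{QM}_d$. Specialize the equivariant parameters so that the $i$-th
hyperplane class $h_i$ restricts to $\<\mu,a\>-k$ at the line through
$v_\mu\otimes t^k$, where $v_\mu$ has weight $\mu$. Put
$$
{\rm Vol}_d(\xi,a)=\int_{\mathcal{QM}_d}\exp\Big(\sum_{i\notin J}\xi_ih_i\Big).
$$
For dominant $\xi$ this is the Laplace transform in $a$ of a nonnegative
$W$-invariant measure. Givental's localization formula on the graph space
\cite[Section 6]{Gi2}, which maps birationally onto $\mathcal{QM}_d$, reads in
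our notation
\begin{equation}\label{giv}
\sum_de^{-\<y,d\>}\,{\rm Vol}_d(x-y,a)=\int_XU_a(x,y)\,1 .
\end{equation}

\begin{te}\label{vol}
Let $Z_T(a,x)=\sum_de^{T\<\kappa,d\>}\,{\rm Vol}_d(x+T\kappa,a)$. Then, locally
uniformly in $a\in\fh$,
$$
\lim_{T\to\infty}\frac{Z_T(a,x)}{Z_T(0,0)}=\frac{\Psi_a(x)}{\Psi_0(0)} .
$$
\end{te}

\Proof First let $a$ be real. We use $B$, $D$ and $E(p)$ from the proof of
Proposition \ref{pos} for the line $\IR\kappa$, and put $p=e^T$. Define a vector
and a covector by
$$
g_T=e^{TD}\Phi_a(-T\kappa),\qquad l_T(f)=\int_XU_a(x,-T\kappa)\,e^{-TD}f .
$$
By (\ref{giv}) and flatness,
$$
Z_T(a,x)=l_T(1),\qquad\Psi_a(x)=l_T(g_T),\qquad
\Psi_a(-T\kappa)=e^{-TN}\int_Xg_T .
$$
For fixed $k$ and large $T$ we have $g_T=E(p)\cdots E(p+k-1)g'$ and
$l_T=l'E(p-k)\cdots E(p-1)$ with $g'$, $l'$ nonnegative and nonzero. Both matrix
products tend to $e^{kB}$, and $k$ is arbitrary. So the directions of $g_T$ and
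$l_T$ tend to the right and left Perron--Frobenius eigenvectors of $B$. These do
not depend on $a$ or $x$. Therefore $e^{TN}Z_T(a,x)\Psi_a(-T\kappa)/\Psi_a(x)$
tends to a positive constant independent of $a$ and $x$. In other words,
\begin{equation}\label{VC}
V_T(a,x)\,C_T(a)\longrightarrow\frac{\Psi_a(x)}{\Psi_0(0)},\qquad
V_T(a,x)=\frac{Z_T(a,x)}{Z_T(0,0)},\qquad
C_T(a)=\frac{\Psi_a(-T\kappa)}{\Psi_0(-T\kappa)} .
\end{equation}
It remains to show that $C_T\to1$.

For large $T$ both $V_T(\cdot,x)$ and $C_T$ are Laplace transforms of positive
$W$-invariant measures. On real $a$ they are thus convex and minimal at $a=0$.
So $C_T\geq1$ and $V_T(a,x)\geq V_T(0,x)\to\Psi_0(x)/\Psi_0(0)>0$. By (\ref{VC})
both families are locally bounded on $\fh$. Let the entire function $C$ be a
limit point of $C_T$. Then for each $x$ the function $\Psi_a(x)$ is $C(a)$ times
an entire function of $a$.

If $C(a)=0$, then $\Psi_a(x)=0$ for all $x$, and (\ref{series}) shows that
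$a\notin\fh^\circ$. The zero set of $C$ is therefore a union of some of the
hyperplanes removed in the definition of $\fh^\circ$. Each of these contains real
points, where $C\geq1$. So $C$ has no zeros.

For real $a$, formula (\ref{VC}) with $x=0$ gives $C(a)\leq\Psi_a(0)/\Psi_0(0)$.
Let $a^+$ be the dominant point of $Wa$, and let $\rho^\vee$ be the half-sum of
the positive coroots. Then $a$ lies in the convex hull of $W(a^++\rho^\vee)$. By
convexity and (\ref{asym}), $\Psi_a(0)\leq\Gamma_X(a^++\rho^\vee)$. Hence
$\log|C(a)|\leq O(|a|\log|a|)$ for large $a\in\fh$. By the Borel--Carath\'eodory
inequality the entire function $\log C$ is affine. As $C$ is $W$-invariant and
$C(0)=1$, we get $C=1$. Now (\ref{VC}) proves the theorem for real $a$, and
Vitali's theorem extends it to $\fh$ $\Box$

\end{document}
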